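\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{t:bound}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{note}[thm]{Notes}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\operatorname{N}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\disc}{\overline{\Delta}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bounding Bridgeland Walls]{Bounding the Walls for Bridgeland
Stability on a Surface with One Determinant}
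\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maciocia's theorem that, in the standard
half-planes of Bridgeland stability conditions on a projective surface,
the walls for a fixed Chern character are nested and bounded. The proof
looks at a single point of a wall and uses only classical facts about
slope stability of sheaves. One inequality gives an explicit bound for
all ranks, all discriminants and all real twists.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ denote a smooth projective surface over $\C$. Stability
conditions in the sense of Bridgeland \cite{Bri07} were constructed on
K3 and abelian surfaces in \cite{Bri08}, and on arbitrary $X$ by Arcara
and Bertram \cite{AB13}. These \textbf{basic} stability conditions fall
into half-planes $\Pi_{\beta,\omega,u}$, and the semistable objects of a
given class $v$ change along certain curves in each half-plane, called
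\textbf{walls}. To study a moduli space of sheaves by crossing walls, one
first needs to know where the walls begin. Maciocia showed that they are
nested semicircles (Bertram's Nested Wall Theorem) and then, as the main
result of \cite{Mac14}, that they are bounded. We reprove both
statements. The second, which is \cite[Theorem 3.11]{Mac14}, takes the
following explicit form. The notation is explained in Section
\ref{s:setup}; in particular, $\disc$ is a twisted discriminant.

\begin{mainthm}
Let $\omega\in\NS(X)$ be ample, $\beta\in\NS_\R(X)$ and $u\in\R$. Let $v$
be the Chern character of a $\mu_\omega$-semistable sheaf or of a torsion
sheaf. If a wall for $v$ in $\Pi_{\beta,\omega,u}$ has radius $R$ and is
defined by a subobject of class $w$, then
\[
0<2R\,\bigl|r(v)\,c_1(w)\cdot\omega-r(w)\,c_1(v)\cdot\omega\bigr|
\leq\omega^2\,\disc(v).
\]
All the walls for $v$ lie on or inside a single semicircle, with centre
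$(C_0,0)$ and radius $R_0\leq\frac12\omega^2\,\disc(v)$.
\end{mainthm}

The idea is as follows. Take a destabilizing sequence at one point of a
wall. The classical Bogomolov inequality prevents the cohomology sheaves
of its terms from having Harder--Narasimhan slopes between the two
endpoints of the semicircle. So the degrees of the subobject and the
quotient, twisted to either endpoint, are non-negative. The displayed
inequality is then the obvious estimate for a $2\times2$ determinant with
non-negative entries.

Boundedness along a vertical ray is due to Lo and Qin \cite{LQ14}. The
proof for the half-plane in \cite{Mac14} approximates the slope of $v$ by
carefully chosen fractions, and has separate arguments for rank zero, for
zero discriminant, and for coprime and non-coprime rank and degree. Later
proofs are of two kinds. Those of Macr\`i and Schmidt \cite[\S6]{MS17}
and of Feyzbakhsh and Thomas \cite[Proposition 1.4]{FT23} slide along
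each wall to a rational vertical line and show that finitely many classes
can destabilize there. They need the wall and chamber structure, a
rational twist, and the Bogomolov inequality for semistable
\emph{complexes} (\cite[\S7.3]{BMT14}, \cite[Theorem 3.5]{BMS16}), which
is itself proved by an induction across walls. Proofs of the second kind
give explicit radii by treating destabilizing objects of small and of
large rank separately; see \cite[Proposition 8.3]{CH16}, \cite{Sun16},
\cite[Theorem 3.3]{Kop20} and, for a concise version,
\cite[\S3]{Rek23}. They rest on the same inequality for complexes or on
Bertram's Lemma \cite[Lemma 6.3]{ABCH13}, which says that a destabilizing
sequence persists along its wall. Our argument uses none of these
results. The stability condition never moves, no classes are counted, and
the estimate has no cases. We do not even need Harder--Narasimhan
filtrations for Bridgeland stability.

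Several ingredients have appeared before. The conclusion of our key Lemma
\ref{l:ends} is familiar as a consequence of Bertram's Lemma. It is also
the surface case of \cite[Theorem 1.3(5)]{Li25}, and our linear form $L$
is twice Li's reduced central charge. The closest precursor of its proof
is \cite[Proposition 5.6]{CLSY26}, where Collins, Lo, Shi and Yau bound
the rank of a destabilizing subobject of a torsion-free sheaf by using
the Bogomolov inequality to push a slope beyond the larger root of a
quadratic. M\"akel\"a \cite{Mak26} uses a related technique for line
bundles. What we add is the observation that this step applies equally to
both cohomology sheaves of any semistable complex of finite slope, and
that one determinant then finishes the proof.

Section \ref{s:setup} contains the definitions and Section \ref{s:num}
the algebra of semicircles. The theorems are proved in Section
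\ref{s:app}, where we also check that the explicit bounds of \cite{Mac14}
are recovered or improved. Section \ref{s:eg} gives examples.

\section{Basic Stability Conditions and Walls}\label{s:setup}

\subsection{Numerical invariants}
Fix an ample class $\omega\in\NS(X)$, a class $\beta\in\NS_\R(X)$ and
$u\in\R$. Write $\beta=s_0\omega+\gamma$ with $\gamma\cdot\omega=0$, and
put $B=u\gamma$ and $g=\omega^2$. On the numerical Grothendieck group
$\NN(X)$ we use the rank $r$ and the functions
\[
c=\frac{c_1\cdot\omega}{g},\qquad
z=\frac{\ch_2-B\cdot c_1+\frac12rB^2}{g},\qquad
\disc=c^2-2rz,\qquad f_y=c-yr\quad(y\in\R).
\]
By the \textbf{slope} of a torsion-free sheaf we mean $c/r=\mu_\omega/g$.
A torsion sheaf has $c\geq0$, with equality only if its support is
finite.

The Bogomolov inequality \cite[Theorem 3.4.1]{HL10} states that
$c_1^2\geq2r\ch_2$ for a $\mu_\omega$-semistable torsion-free sheaf. The
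Hodge Index Theorem gives $gc^2\geq(c_1-rB)^2$, so such a sheaf satisfies
\begin{equation}\label{e:bog}
g\disc\geq(c_1-rB)^2-2grz=c_1^2-2r\ch_2\geq0.
\end{equation}
A torsion sheaf has $\disc=c^2\geq0$ as well.

\subsection{The half-plane}
For $s\in\R$, let $T_s$ consist of the sheaves whose quotient by torsion
has all its Harder--Narasimhan slopes $>s$. Let $F_s$ consist of the
torsion-free sheaves with all Harder--Narasimhan slopes $\leq s$. The
tilt $\A_s\subset D^b(X)$ is the abelian category of complexes $e$ whose
cohomology sheaves $E^i$ satisfy $E^{-1}\in F_s$, $E^0\in T_s$ and
$E^i=0$ otherwise. Its short exact sequences are the exact triangles with
all three terms in $\A_s$; an example is $E^{-1}[1]\to e\to E^0$. By
construction $f_s\geq0$ on $\A_s$, and $f_s(e)=0$ forces $E^0$ to have
finite support.

The half-plane $\Pi=\Pi_{\beta,\omega,u}$ consists of the stability
conditions $(\A_s,Z)$ indexed by $s\in\R$ and $t>0$, where
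\begin{equation}\label{e:Z}
Z=-\int_X\exp(-B-s\omega-it\omega)\ch
=-g\Bigl(z-(s+it)c+\tfrac12(s+it)^2r\Bigr).
\end{equation}
Thus $\Im Z=gtf_s$. Put $\mu_Z=-\Re Z/\Im Z$, which is read as $+\infty$
when $f_s=0$. A non-zero object $a\in\A_s$ is \textbf{semistable} if
$\mu_Z(k)\leq\mu_Z(a)$ for every non-zero subobject $k$ of $a$.

\subsection{Walls}
From now on $v$ is the Chern character of a $\mu_\omega$-semistable sheaf
or of a torsion sheaf, so that $r(v)\geq0$ and $\disc(v)\geq0$.

\begin{dfn}\label{d:wall}
Let $w$ be a class such that $(r,c,z)(w)$ is not a real multiple of
$(r,c,z)(v)$. The \textbf{wall} $W_w$ is the set of points of $\Pi$ at
which some semistable $a\in\A_s$ of class $v$ has a subobject $b$ of
class $w$ with $\mu_Z(b)=\mu_Z(a)$.
\end{dfn}

For the classes $w$ that we have left out, $Z(w)$ is a fixed real
multiple of $Z(v)$ on the whole of $\Pi$, so they cut out no curve. The
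semistability of $a$ is part of the usual notion of a wall. It is left
implicit in \cite[Definition 1.3]{Mac14}, and we show in
\S\ref{s:counter} that boundedness fails without it.

If $r(v)>0$ then $\A_s$ has no object of class $v$ for $s>c(v)/r(v)$. The
vertical line $s=c(v)/r(v)$ is excluded from the discussion, as it is in
\cite[Remark 1.8]{Mac14}. If $r(v)=c(v)=0$ there are no walls. Indeed, in
that case $f_s(a)=f_s(b)=0$, so $H^0(a)$ and $H^0(b)$ have finite
support. Then $H^{-1}(a)$ has rank zero and vanishes, as does its
subsheaf $H^{-1}(b)$, and so $w$ is a multiple of $v$. We therefore
assume that $(r(v),c(v))\neq(0,0)$ and work in the region
\[
\Pi_v=\{(s,t)\in\Pi: f_s(v)>0\},
\]
which is all of $\Pi$ when $r(v)=0$. Here $W_w$ is contained in the
\textbf{pseudo-wall}
\[
P_w=\{(s,t)\in\Pi_v: Z(w)\in\R\, Z(v)\}.
\]

\section{Numerical Constraints}\label{s:num}

For real numbers $p<q$, let $\Gamma_{p,q}\subset\Pi$ be the semicircle
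$(s-p)(s-q)+t^2=0$. It has centre $C=(p+q)/2$ and radius $R=(q-p)/2$. We
attach to it the linear form
\[
L=2z-(p+q)c+pq\,r.
\]
Expanding $(c-pr)(c-qr)$ gives
\begin{equation}\label{e:factor}
f_pf_q=\disc+rL.
\end{equation}
By \eqref{e:Z} we have $\Re Z/g=-z+sf_s+\frac12(s^2+t^2)r$. On the
semicircle $s^2+t^2=2Cs-pq$, and therefore
\begin{equation}\label{e:charge}
Z/g=(s-C+it)f_s-\tfrac12L\qquad\text{at every }(s,t)\in\Gamma_{p,q}.
\end{equation}

\begin{prop}\label{p:circle}
A non-empty pseudo-wall $P_w$ is a semicircle $\Gamma_{p,q}$ for which
$L(v)=L(w)=0$, and the number
\[
\delta=r(v)c(w)-r(w)c(v)
\]
is non-zero. The centre is the following function of the radius, where
$F=\disc(v)/r(v)^2$:
\begin{equation}\label{e:centre}
C(R)=\begin{cases}
c(v)/r(v)-\sqrt{R^2+F}&\text{if }r(v)>0,\\
z(v)/c(v)&\text{if }r(v)=0.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Given $(s,t)\in P_w$, let $\Gamma_{p,q}$ be the semicircle through
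$(s,t)$ with centre $C=s+t\mu_Z(v)$. Then \eqref{e:charge} gives first
$L(v)=0$ and then $L(w)=0$. If $\delta=0$, some $w-\lambda v$ with
$\lambda\in\R$ has $r=c=0$. It has $L=0$ and hence $z=0$ too, contrary to
our assumption on $w$. So $\delta\neq0$, and the linear equations
$L(v)=L(w)=0$ determine $p+q$ and $pq$. The semicircle is thus
independent of the chosen point, that is, $P_w\subset\Gamma_{p,q}$.

By \eqref{e:factor}, $f_p(v)f_q(v)=\disc(v)\geq0$. The affine function
$y\mapsto f_y(v)$ is positive at $s$, so it is positive on all of
$(p,q)$. Hence $\Gamma_{p,q}\subset\Pi_v$, and $\Gamma_{p,q}\subset P_w$
by \eqref{e:charge}. If $r(v)>0$, then \eqref{e:centre} follows from
$f_C(v)>0$ and $f_C(v)^2-R^2r(v)^2=f_p(v)f_q(v)=\disc(v)$. If $r(v)=0$,
it is the equation $L(v)=0$.
\end{proof}

The \textbf{radius} of a non-empty wall $W_w$ means the radius of $P_w$.

\section{Applications to Walls}\label{s:app}

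\subsection{Nesting}
For $R\geq0$, let $D_R$ be the closed disc with centre $(C(R),0)$ and
radius $R$. Since $F\geq0$ when $r(v)>0$, formula \eqref{e:centre} gives
$|C(R)-C(R')|\leq|R-R'|$ in both cases. Therefore
\begin{equation}\label{e:nest}
D_R\subset D_{R'}\qquad\text{whenever }R\leq R'.
\end{equation}
If $R<R'$, the two boundary circles can touch only on the line $t=0$
through their centres. With Proposition \ref{p:circle} this proves:

\begin{thm}[Bertram's Nested Wall Theorem]\label{t:nested}
Of two distinct non-empty pseudo-walls for $v$ in $\Pi_{\beta,\omega,u}$,
one lies strictly inside the other. In particular, the walls are nested.
\end{thm}

The case $u=1$, in which the point $(s_0,1)$ is the stability condition
given by $\beta$ and $\omega$, is \cite[Theorem 3.1]{Mac14}.

\subsection{An upper bound on the radii}
The hypothesis of the next lemma says that $e$ is semistable for $L$ in
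the sense of King \cite{Kin94}.

\begin{lemma}\label{l:ends}
Let $p<s<q$. Suppose that $e\in\A_s$ has $L(e)=0$ and that $L(k)\leq0$
for every subobject $k$ of $e$. Then $f_p(e)\geq0$ and $f_q(e)\geq0$.
\end{lemma}

\begin{proof}
If $G$ is a $\mu_\omega$-semistable torsion-free sheaf of slope $m$, then
\eqref{e:factor} and \eqref{e:bog} give $L(G)\leq r(G)(m-p)(m-q)$. Thus
\begin{equation}\label{e:gap}
L(G)\geq0\quad\Longrightarrow\quad m\leq p\ \text{ or }\ m\geq q.
\end{equation}

If $E^0$ is not torsion, let $G$ be its Harder--Narasimhan quotient of
least slope $m$. The kernel of $E^0\to G$ lies in $T_s$, so $G$ is a
quotient of $e$ in $\A_s$, and hence $L(G)\geq0$. As $m>s>p$, we get
$m\geq q$ from \eqref{e:gap}.

If $E^{-1}\neq0$, let $G$ be its Harder--Narasimhan subsheaf of greatest
slope $m$. The quotient $E^{-1}/G$ lies in $F_s$, so $G[1]$ is a
subobject of $e$ in $\A_s$, and hence $L(G)=-L(G[1])\geq0$. As
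$m\leq s<q$, we get $m\leq p$.

So $E^0$ is built from torsion and from sheaves of slope $\geq q$, while
$E^{-1}$ is built from sheaves of slope $\leq p$. For $p\leq y\leq q$ it
follows that $f_y(E^0)\geq0\geq f_y(E^{-1})$, and
$f_y(e)=f_y(E^0)-f_y(E^{-1})\geq0$.
\end{proof}

Let $\tilde g$ be the positive generator of the group
$\{\theta\cdot\omega:\theta\in\NS(X)\}$, and put
\begin{equation}\label{e:R0}
R_0=\frac{g\,\disc(v)}{2\gcd\bigl(\tilde g\,r(v),\,c_1(v)\cdot\omega\bigr)},
\qquad C_0=C(R_0).
\end{equation}
(When $r(v)=c(v)=0$ there are no walls, and we may take $C_0=R_0=0$.)

\begin{thm}\label{t:bound}
Let $\omega\in\NS(X)$ be ample, $\beta\in\NS_\R(X)$ and $u\in\R$. Let $v$
be the Chern character of a $\mu_\omega$-semistable sheaf or of a torsion
sheaf. The radius $R$ of a non-empty wall $W_w$ for $v$ in
$\Pi_{\beta,\omega,u}$ satisfies
\begin{equation}\label{e:main}
0<2R\,|\delta|\leq\disc(v).
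\end{equation}
All the walls for $v$ lie on or inside the semicircle with centre
$(C_0,0)$ and radius $R_0$, and their radii are at most $R_0$.
\end{thm}

\begin{proof}
Choose a point $(s,t)\in W_w$ and objects $b\subset a$ as in Definition
\ref{d:wall}. By Proposition \ref{p:circle}, $P_w=\Gamma_{p,q}$ with
$L(a)=L(b)=0$ and $\delta\neq0$. A non-zero subobject $k$ of $a$ has
$\mu_Z(k)\leq\mu_Z(a)<\infty$. So $f_s(k)>0$, and by \eqref{e:charge}
\[
L(k)=2tf_s(k)\bigl(\mu_Z(k)-\mu_Z(a)\bigr)\leq0.
\]
Hence Lemma \ref{l:ends} applies to $b$. It also applies to $a/b$, whose
subobjects have the form $k/b$ with $L(k/b)=L(k)\leq0$. We obtain
\begin{equation}\label{e:box}
0\leq f_p(w)\leq f_p(v),\qquad 0\leq f_q(w)\leq f_q(v).
\end{equation}
Now consider the determinant
\[
f_p(v)f_q(w)-f_p(w)f_q(v)=(q-p)\,\delta=2R\,\delta.
\]
By \eqref{e:box}, both products on the left lie between $0$ and
$f_p(v)f_q(v)$, which equals $\disc(v)$ by \eqref{e:factor}. This proves
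\eqref{e:main}.

Finally, $g\delta=r(v)\,c_1(w)\cdot\omega-r(w)\,c_1(v)\cdot\omega$ is a
non-zero integer divisible by the greatest common divisor in
\eqref{e:R0}. So $R\leq R_0$, and $W_w\subset D_R\subset D_{R_0}$ by
\eqref{e:nest}.
\end{proof}

\begin{remark}
If $\disc(v)=0$ then \eqref{e:main} is impossible, so there are no walls.
This is \cite[Theorem 3.6]{Mac14}. Also, let $a$ be any semistable object
with $f_s(a)>0$, and take the semicircle through $(s,t)$ with centre
$s+t\mu_Z(a)$. As above, Lemma \ref{l:ends} applies to $a$ and gives
$\disc(a)=f_p(a)f_q(a)\geq0$. So the Bogomolov inequality for such
complexes, which is an input to the other proofs mentioned in the
introduction, is a by-product of this one.
\end{remark}

\begin{note}
We compare \eqref{e:R0} with the constants in \cite{Mac14}, assuming
$\disc(v)>0$. Put $g'=g/\tilde g$, so that $g'c$ takes integer values,
and write $x=r(v)$ and $h=\gcd(x,g'c(v))$. Then $R_0=g'\disc(v)/(2h)$.
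\begin{enumerate}
\item If $x=0$ then $R_0=c(v)/2$. This is half the bound of
\cite[Proposition 3.10]{Mac14}.
\item If $x>0$ and $h>1$, the radius provided by
\cite[Proposition 3.9]{Mac14} is $gnxF-1/(4gnx)$, for an auxiliary
integer $n$ with $n>x/2$ and $g'nx\sqrt F>h$. This radius exceeds
$gnxF/2>gx^2F/4\geq R_0$.
\item If $x>0$ and $h=1$, the bound of \cite[Proposition 3.9]{Mac14} can
be better than $R_0$, but it too follows from \eqref{e:box}, by the
integrality argument of \cite[Lemma 3.4]{Mac14}. It says that every wall
has $q\leq y=m/(g'n)$, where $m$ and $n>0$ are integers with
$ng'c(v)-mx=1$ and $y>c(v)/x-\sqrt F$. By \eqref{e:centre} we have $p<y$.
If also $y<q$, then \eqref{e:box} and $\delta\neq0$ give
$0<f_y(w)<f_y(v)$. The integer $g'nf_y(w)$ would then lie strictly
between $0$ and $1$.
\end{enumerate}
\end{note}

\section{Examples and a Counterexample}\label{s:eg}

In this section $X=\mathbb{P}^2$ and $\omega$ is the class of a line, so
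that $g=1$, $B=0$ and $L(\OO(j))=(j-p)(j-q)$.

\subsection{Cases of equality}
Let $p<q$ and $m,n>0$ be integers. Line bundles on $\mathbb{P}^2$ and
their shifts are stable for all basic stability conditions
\cite[Theorem 1.1]{AM16}. Along $\Gamma_{p,q}$ the objects $\OO(q)$ and
$\OO(p)[1]$ lie in $\A_s$ and have the same $\mu_Z$, by \eqref{e:charge}.
So
\[
a=\OO(q)^{\oplus m}\oplus\OO(p)^{\oplus n}[1]
\]
is semistable there, and $b=\OO(q)^{\oplus m}$ defines a wall. We have
$\disc(a)=mn(q-p)^2$ and $|\delta|=mn(q-p)$, so $2R|\delta|=\disc(a)$.

For $(m,n)=(2,1)$ and $(p,q)=(-2d,-d)$, the class of $a$ is that of the
ideal sheaf of a complete intersection of two curves of degree $d$. For
$m=n=1$ and $(p,q)=(-d,0)$, it is that of the structure sheaf of a curve
of degree $d$, and the wall has radius exactly $R_0=d/2$.

\subsection{Semistability cannot be omitted}\label{s:counter}
Let $v$ be the class of the structure sheaf of a line, so that
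$(r,c,z)(v)=(0,1,-\frac12)$. For an integer $n>0$ let $T$ be a sheaf of
length $n$, and put $s=-n-\frac12$. Then
\[
a=\OO(-n)\oplus\OO(-n-1)[1]\oplus T
\]
is an object of $\A_s$ of class $v$, with subobject $b=\OO(-n-1)[1]$. For
$(p,q)=(-n-1,n)$ we have $L(a)=L(b)=0$, and so $\mu_Z(a)=\mu_Z(b)$ at the
point of $\Gamma_{p,q}$ above $s$. These points leave every bounded set
as $n\to\infty$. Thus no bound is possible if Definition \ref{d:wall}
allows unstable objects such as $a$, which is destabilized by $T$.

\end{document}
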